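\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sh}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sgn}{sgn}
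\DeclareMathOperator{\erfc}{erfc}

\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{On residues, theta series and the Harris--Venkatesh conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Harris--Venkatesh conjecture modulo $p$ for every dihedral newform of weight one. This contains a theorem of Lecouturier, and removes its sign ambiguity and its ramification hypotheses. We compute the Shimura class as a sum of residues at the cusps. For real quadratic fields, we apply this to a deformation of Hecke's indefinite theta series. For imaginary quadratic fields, we combine it with an elementary lemma on the Weil representation.
\end{abstract}

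\maketitle
\tableofcontents

\section{Introduction}

This paper gives a direct proof of the main theorem of Lecouturier \cite{Lec} on the conjecture of Harris and Venkatesh \cite{HV}. The proof applies to all dihedral forms, and it yields an equality where \cite{Lec} has an equality up to sign.

Let $N,p\geq 5$ be primes with $p\mid N-1$, and let $\log:(\Z/N\Z)^\times\to\Z/p\Z$ be a surjective homomorphism. It cuts out of $X_1(N)\to X_0(N)$ an \'etale covering of degree $p$. The image of the class of this covering in $H^1(X_0(N)_{\F_p},\OO)$ is the \emph{Shimura class} $\Sh$. Serre duality pairs it with cusp forms of weight two.

Let $g\in S_1(\Gamma_1(d))$ be a newform with $\gcd(d,Np)=1$, let $g^*$ be the newform with the complex conjugate coefficients, and put
$$G=\Tr^{\Gamma_0(Nd)}_{\Gamma_0(N)}\big(g(z)g^*(Nz)\big).$$
Let $\rho_g$ be the Artin representation of $g$, realised over a number field $L_g$, and let $R=\OO_{L_g}[\frac16]$. We write $U_g$ for the $R$-module of units attached to the adjoint of $\rho_g$, and $\red_N:U_g\to(\Z/N\Z)^\times\otimes R$ for its reduction map (see \cite[\S1.2]{DHRV} and \S\ref{sec_reductions}). The conjecture is stated in \cite{Lec} in the following form.

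\begin{conj}[Harris--Venkatesh]\label{conj}
There are an integer $m_g\geq1$ and an element $u_g\in U_g$, independent of $N$ and $p$, such that
$$m_g\cdot\langle G,\Sh\rangle=\log(\red_N(u_g))\quad\text{in }R/pR.$$
\end{conj}

Suppose that $g$ is dihedral. Thus $g=\sum_{\fb}\psi_1(\fb)q^{\Nm\fb}$, where $\psi_1$ is a Hecke character of finite order of a quadratic field $K$, different from its conjugate $\psi_1'$. Let $D$ be the discriminant of $K$ and $\ff$ the conductor of $\psi_1$, so that $d=|D|\Nm\ff$. Put $\psi=\psi_1/\psi_1'$. The first dihedral cases of the conjecture are due to Darmon--Harris--Rotger--Venkatesh \cite{DHRV}. Lecouturier then proved the following.

\begin{thm}[Theorem 1.3 of \cite{Lec}]\label{thm_Lec}
If $D$ is odd and $\psi$ is unramified, then the identity of Conjecture \ref{conj} holds whenever $p^2\nmid N-1$, up to a sign which may vary with $N$ and $p$.
\end{thm}

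Zhang \cite{Zhang} has since treated all imaginary $K$, and announces work on real $K$. We prove the following statement, which implies Theorem \ref{thm_Lec}.

\begin{thm}\label{main_thm}
Conjecture \ref{conj} holds for every dihedral newform $g$.
\end{thm}

\begin{rem}
The proof in \cite{Lec} combines the special value formulae of Ichino, Gross and Popa with the theory of higher Eisenstein elements \cite{Lec2} and with computations from \cite{DHRV}. The proof in \cite{Zhang} builds an ``optimal form'' by theta lifting, compares it with $g\otimes g^*$ by a multiplicity one theorem in positive characteristic, and also appeals to \cite{DHRV}. We use none of these results. Apart from standard facts on modular forms and theta series, the real case needs two transformation laws from the thesis of Zwegers \cite{Zw}. The imaginary case needs classical complex multiplication and, like the earlier proofs, Mazur's work on the Eisenstein ideal.

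To our knowledge, the real case of Theorem \ref{main_thm} is new in this generality. In the cases they cover, \cite{DHRV} and \cite{Zhang} work modulo the full power of $p$ dividing $N-1$. We do not treat that refinement.
\end{rem}

Here is the idea. To compute $\langle f,\Sh\rangle$, it is enough to find a form $F$, with poles allowed at the cusps, such that
$$F|\gamma\equiv F+\log(d_\gamma)\,f\pmod p\qquad\text{for }\gamma=\begin{pmatrix}a_\gamma&b_\gamma\\c_\gamma&d_\gamma\end{pmatrix}\in\Gamma_0(N).$$
The pairing is then the sum of the residues of $F$. Moreover, constants which depend only on $g$ can be absorbed into $u_g$, so they never have to be evaluated.

If $K$ is real, $g$ is a sum over elements $x\in K$ in a fundamental domain for a unit $\varepsilon$. Insert in this sum the factor $\log(x\bmod\fN)$, where $\fN$ is a prime above $N$. The new series fails to be modular because this factor is not invariant under $\varepsilon$. The defect is $\log(\varepsilon\bmod\fN)$ times a mock modular form, and the residues of that form give the theorem. This is an analogue modulo $p$ of a construction of Charollois and Li \cite{CL}, who obtain harmonic Maass forms with shadow $g$ whose coefficients involve real logarithms of elements of $K$.

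If $K$ is imaginary, we pass through supersingular elliptic curves and elliptic units, as in \cite{DHRV} and \cite{Zhang}. The long step in those papers relates $G$ to quaternionic theta series. Here that step comes from one observation: taking the trace projects onto the invariants of a Weil representation, and these are spanned by self-dual lattices.

Section \ref{sec_tools} contains the residue formula and the facts on theta series that we need. Theorem \ref{main_thm} is proved in Section \ref{sec_proof}, for imaginary $K$ in \S\ref{sec_imag} and for real $K$ in \S\ref{sec_real}.

\section{Residues and theta series}\label{sec_tools}

We view $\Qb$ inside $\C$ and fix a prime $\fp$ of $\Qb$ above $p$, with residue field $k$. Congruences are modulo $\fp$, and pairings with $\Sh$ take values in $k$. We write $e(x)=e^{2\pi ix}$, $q=e(z)$ and $y=\operatorname{Im}z$. The constant term of a $q$-series is denoted by $a_0$. The map $\log$ extends uniquely to $\F_{N^n}^\times$ when $p\nmid n$.

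\subsection{Residues}

Call a weakly holomorphic modular form \emph{integral} if its level is prime to $p$ and its expansions at all cusps have $\fp$-integral algebraic coefficients. By the $q$-expansion principle \cite[\S1.6]{Katz}, an integral form $F$ of weight two reduces to a regular differential $F\,dq/q$ on an open modular curve over $k$. Reduction commutes with $\SL_2(\Z)$.

\begin{lem}\label{lem_res}
Let $\Gamma=\Gamma_0(N)\cap\Gamma(M)$, with $M$ prime to $Np$. Let $f\in S_2(\Gamma)$ be integral, and let $F$ be an integral weakly holomorphic form of weight two such that
\begin{equation}\label{eq_lift}
F|\gamma\equiv F+\log(d_\gamma)f\qquad(\gamma\in\Gamma).
\end{equation}
Then
$$\langle\Tr^{\Gamma}_{\Gamma_0(N)}f,\Sh\rangle=\sum_{\gamma\in\Gamma\backslash\SL_2(\Z)}a_0(F|\gamma).$$
\end{lem}

\begin{proof}
Summing the translates of $f$ and $F$ by representatives of $\Gamma\backslash\Gamma_0(N)$ chosen in $\Gamma(N)$, we reduce to $M=1$. Let $Y\to X=X_0(N)_k$ be the covering which defines $\Sh$. By \eqref{eq_lift}, $F$ descends to a differential on $Y$. It is regular outside the cusps, since ramification at elliptic points is tame.

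Let $U\subset X$ be the complement of the cusps and $V$ an affine neighbourhood of the cusps. As $U$ and $V$ are affine, their preimages in $Y$ carry regular functions $t_U$ and $t_V$ satisfying $t\circ\gamma=t+\log(d_\gamma)$. The \v{C}ech cocycle $t_U-t_V$ represents $\Sh$, and Serre duality reads
$$\langle f,\Sh\rangle=\sum_{\text{cusps of }X}\Res\,(t_U-t_V)f.$$
(Other conventions change $\Sh$ by a universal sign, which does not affect Conjecture \ref{conj}.) The differential $F-t_Uf$ descends to $X$ and is regular on $U$, so its residues at the cusps add up to zero. The differential $t_Vf$ is regular above the cusps. Hence $\langle f,\Sh\rangle$ is the sum of the residues of $F$ at one point of $Y$ above each cusp of $X$. The residue at $\gamma\infty$ is $a_0(F|\gamma)$ times the width of that cusp.
\end{proof}

For a prime $\ell\neq N$, put $\eta_\ell=T_\ell-\ell-1$. The next lemma is the higher Eisenstein property of $\Sh$ (compare \cite[Theorem 4.9]{DHRV}).

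\begin{lem}\label{lem_hecke}
For $f\in M_2(\Gamma_0(N),\Z)$, we have $\langle\eta_\ell f,\Sh\rangle=(\ell-1)\log(\ell)\,a_0(f)$.
\end{lem}

\begin{proof}
Since $Y_1(N)$ is affine, $t_Uf$ lifts to an integral form $F$ on $\Gamma_1(N)$. It satisfies \eqref{eq_lift} for $\Gamma_0(N)$. As $\eta_\ell$ commutes with the diamond operators, Lemma \ref{lem_res} applies to the cusp form $\eta_\ell f$ and to $\eta_\ell F$. The usual formulae for $T_\ell$ give
$$\Res_\infty T_\ell F=\Res_\infty(F+\ell\langle\ell\rangle F),\qquad\Res_0T_\ell F=\Res_0(\ell F+\langle\ell\rangle F).$$
So the two residues of $\eta_\ell F$ are $\ell\log(\ell)\Res_\infty f$ and $\log(\ell)\Res_0f$. Finally, $\Res_\infty f=-\Res_0f=a_0(f)$.
\end{proof}

\subsection{The Weil representation}

We recall some standard facts (\cite{Weil}, \cite[\S1]{Shintani}). Let $(V,Q)$ be a rational quadratic space of even dimension. A \emph{Schwartz function} is a locally constant function $\varphi:V\otimes\widehat{\Z}\to\Qb$ with compact support. It is determined by its restriction to $V$. The group $\SL_2(\widehat\Z)=\prod_\ell\SL_2(\Z_\ell)$ acts on these functions prime by prime, compatibly with orthogonal sums. The matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ multiplies $\varphi$ by $e(Q)$, and $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ acts by the Fourier transform times a root of unity. If $Q$ is positive definite, the series $\theta(\varphi)=\sum_{x\in V}\varphi(x)q^{Q(x)}$ satisfies $\theta(\varphi)|\gamma=\theta(\varphi|\gamma)$.

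If $\Lambda$ is an even lattice of level $n$, then $\SL_2(\Z)$ acts on the functions on $\Lambda^\vee/\Lambda$ by matrices which are integral away from $n$. For $x\in\Lambda^\vee$ and $\gamma\in\Gamma_0(n)$, we have
\begin{equation}\label{eq_Gamma0}
1_{x+\Lambda}|\gamma=\chi_V(d_\gamma)\,e(a_\gamma b_\gamma Q(x))\,1_{a_\gamma x+\Lambda},
\end{equation}
where $\chi_V$ is the discriminant character of $V$.

Let $\Av_\ell$ denote the average over $\SL_2(\Z_\ell)$. Part (ii) below is a form of a theorem of Nebe--Rains--Sloane and Skoruppa (\cite[Theorem 5.5.7]{NRS}, \cite{Sko}; see also \cite{Bieker}). The case we need has a short direct proof.

\begin{lem}\label{lem_inv}
Let $(V,Q)$ be a quadratic space of dimension four over $\Q_\ell$.
\begin{enumerate}
\item[(i)] If $V$ is anisotropic, then $\Av_\ell=0$.
\item[(ii)] Suppose that $V=\End(\Q_\ell^2)$ and $Q=n\cdot\det$ with $n\in\Z_\ell^\times$. Then $\Av_\ell$ does not depend on $n$. Its image is spanned by the functions $1_{\Hom(\Lambda,\Lambda')}$, where $\Lambda,\Lambda'\subset\Q_\ell^2$ are lattices of the same volume.
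\end{enumerate}
\end{lem}

\begin{proof}
(i) An invariant function is supported on $\Lambda=\{x:Q(x)\in\Z_\ell\}$, which is a lattice because $V$ is anisotropic. So is its Fourier transform, hence the function is periodic under $\Lambda^\vee$. But $\Lambda^\vee\supsetneq\Lambda$, since an even self-dual lattice of rank four is isotropic. So the function is zero.

(ii) Changing $n$ composes the representation with an automorphism of $\SL_2(\Z_\ell)$, which does not change the average. Take $n=1$, and write elements of $V$ as pairs of columns. The partial Fourier transform
$$\widehat\varphi(v,w)=\int_{\Q_\ell^2}\varphi(v,\xi)\,e(\det(w,\xi))\,d\xi$$
turns the Weil representation into the linear action of $\SL_2(\Z_\ell)$ on pairs $(v,w)$, as one sees on generators. Let $\Lambda'$ be a lattice with $\det(\Lambda',\Lambda')=m\Z_\ell$, let $b\in\Q_\ell$, and let $\Lambda$ be spanned by $(1,0)$ and $m(b,1)$. Then $\Lambda$ and $\Lambda'$ have the same volume, and
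$$\Hom(\Lambda,\Lambda')=\{(v,\xi):v\in\Lambda',\ \xi+bv\in m^{-1}\Lambda'\}.$$
The transform of the characteristic function of this set is a nonzero multiple of
$$1_{\Lambda'}(v)\,1_{\Lambda'}(w)\,e(b\det(v,w)).$$
These functions are invariant, are stable under products, and have no common zero. They separate orbits, because the orbit of $(v,w)$ is determined by $\Z_\ell v+\Z_\ell w$ and $\det(v,w)$. Each takes finitely many values, so their span is an algebra containing the characteristic functions of their nonzero level sets. By compactness, it contains the characteristic function of every invariant compact open set.
\end{proof}

\subsection{Supersingular theta series}\label{sec_ss}

This subsection is needed only for imaginary $K$. Let $S$ be the set of isomorphism classes of supersingular elliptic curves over $\overline{\F}_N$. Put $T_\ell[E]=\sum_C[E/C]$, where $C$ runs over the subgroups of order $\ell$. For $E,E'\in S$, the series
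$$\theta(E,E')=\sum_{\phi\in\Hom(E,E')}q^{\deg\phi}$$
lies in $M_2(\Gamma_0(N),\Z)$, and $T_\ell\theta(E,E')=\sum_C\theta(E/C,E')$. See \cite[\S\S1--5]{Gross} for this and for the results of Deuring and Eichler used below.

Let $\T^0$ be the Hecke algebra of $S_2(\Gamma_0(N))$, and let $\fP$ be the maximal ideal generated by $p$, $U_N-1$ and the $\eta_\ell$. Mazur \cite[II.9.7 and II.16]{Mazur} proved that there is a prime $\ell_0\neq N$ such that
\begin{equation}\label{eq_Mazur}
\T^0_\fP/\eta_{\ell_0}\T^0_\fP\simeq\Z_p/(N-1).
\end{equation}
We recall how this gives a well-known multiplicity one statement (compare \cite{Emerton}).

\begin{lem}\label{lem_const}
A function $h:S\to k$ which is killed by every $\eta_\ell$ is constant.
\end{lem}

\begin{proof}
View $h$ as a linear form on $P=\Z_p[S]$ which vanishes on each $\eta_\ell P$. We must show that it vanishes on the degree zero part $P_0$. By Eichler, $P_0\otimes\Q_p$ is free of rank one over $\T^0\otimes\Q_p$.

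The only maximal ideal containing $p$ and all the $\eta_\ell$ is $\fP$. Indeed, an eigenform modulo $p$ killed by the $\eta_\ell$ and by $U_N+1$ would differ from the Eisenstein series by a nonzero series in $q^N$. By \cite[II.5.9]{Mazur}, this would give a nonzero form modulo $p$ of weight two and level one, and there is none. So $h$ vanishes on all components of $P_0$ other than $P_{0,\fP}$.

Put $\eta=\eta_{\ell_0}$. Its kernel on $P$ is spanned by $\sum_E[E]/\#\Aut(E)$, which has degree $(N-1)/24$. So $\eta P/\eta P_0\simeq\Z_p/(N-1)$, and this module is supported at $\fP$. By \eqref{eq_Mazur}, $P_{0,\fP}/\eta P_{0,\fP}$ has the same order, since $\eta$ has the same determinant on $P_{0,\fP}$ as on $\T^0_\fP$. Hence $P_{0,\fP}\subset\eta P$.
\end{proof}

For an isogeny $\phi:E\to E'$ of degree prime to the characteristic, put
$$\nu(\phi)=(\deg\phi)^{-6}\,\frac{\Delta(E',\omega)}{\Delta(E,\phi^*\omega)},$$
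where $\omega$ is any nonzero invariant differential on $E'$. This is multiplicative in $\phi$. Supersingular curves and their isogenies can be defined over $\F_{N^2}$, so for them $\nu(\phi)\in\F_{N^2}^\times$. If an endomorphism $\phi$ acts on $\omega$ by $\alpha$, then $\deg\phi=\alpha^{N+1}$ in $\F_{N^2}$, so $\nu(\phi)=\alpha^{6(1-N)}$ and $\log\nu(\phi)=0$. Hence there is a function $\delta:S\to\Z/p\Z$ such that
$$\log\nu(\phi)=\delta(E')-\delta(E)$$
for all $\phi:E\to E'$ of degree prime to $N$.

The following proposition, and the idea of proving it with Hecke operators, are essentially in \cite{DHRV}.

\begin{prop}\label{prop_ss}
For $E,E_0,E'\in S$, we have
$$\langle\theta(E,E')-\theta(E_0,E'),\Sh\rangle=-\tfrac16\big(\delta(E)-\delta(E_0)\big).$$
\end{prop}

\begin{proof}
The product expansion of $\Delta$ gives $\Delta(\ell z)\prod_{b=0}^{\ell-1}\Delta(\frac{z+b}{\ell})=\pm\Delta(z)^{\ell+1}$. This is the identity $\prod_C\nu(E\to E/C)=\pm\ell^{-6(\ell-1)}$ of modular functions over $\Z[1/\ell]$. Thus $\eta_\ell\delta$ is the constant $-6(\ell-1)\log(\ell)$. By Lemma \ref{lem_hecke}, the function
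$$E\mapsto\langle\theta(E,E')-\theta(E_0,E'),\Sh\rangle+\tfrac16\delta(E)$$
is killed by every $\eta_\ell$. It is constant by Lemma \ref{lem_const}.
\end{proof}

\subsection{Indefinite theta series}\label{sec_indef}

Here $K\subset\mathbf{R}$ is real, with conjugation $x\mapsto x'$. Let $\varphi$ be a Schwartz function on $(K,r\Nm)$, where $r\in\Q_{>0}$. For a totally positive $\lambda\in K$, let $\lambda^*\varphi$ be the function $x\mapsto\varphi(\lambda x)$ on the quadratic space $(K,r\Nm(\lambda)\Nm)$. Put
\begin{align*}
\theta_\lambda(\varphi)&=\frac12\sum_{x\in K}\varphi(x)\big(\sgn(x-x')-\sgn(x/\lambda-x'/\lambda')\big)\,q^{r\Nm x},\\
\RR(\varphi)&=\frac12\sum_{x\in K}\varphi(x)\sgn(x-x')\erfc\big(\sqrt{\pi ry}\,|x-x'|\big)\,q^{r\Nm x},
\end{align*}
where $\erfc(t)=\frac2{\sqrt\pi}\int_t^\infty e^{-s^2}ds$. The first sum runs over the cone spanned by $1$ and $\lambda$ and over its opposite. It is holomorphic and involves only positive powers of $q$.

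\begin{thm}[Zwegers]\label{thm_Zw}
The function
$$\widehat\theta_\lambda(\varphi)=\theta_\lambda(\varphi)-\RR(\varphi)+\RR(\lambda^*\varphi)$$
satisfies $\widehat\theta_\lambda(\varphi)|\gamma=\widehat\theta_\lambda(\varphi|\gamma)$ in weight one, for all $\gamma\in\SL_2(\Z)$.
\end{thm}

This is the transformation law of \cite[Chapter 2]{Zw} in signature $(1,1)$, for the negative vectors $\sqrt D$ and $\lambda\sqrt D$. When $\lambda$ is a unit which fixes $\varphi$, the two terms $\RR$ cancel and one recovers Hecke's theta series.

The \emph{holomorphic part} of a smooth periodic function $Z=\sum_nc_n(y)q^n$ is
$$Z^+=\sum_n\big(\lim_{y\to\infty}c_n(y)\big)q^n,$$
when these limits exist. For instance, $\RR(\varphi)^+=0$. Call $Z$ \emph{integral} if it transforms with weight one under a congruence subgroup of level prime to $p$ and if, for each $\gamma\in\SL_2(\Z)$, the series $(Z|\gamma)^+$ exists, has finitely many negative powers of $q$, and has $\fp$-integral algebraic coefficients. For holomorphic $Z$ this is the earlier notion.

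Integrality is preserved by $Z(z)\mapsto Z(mz)$ when $m\in\Q_{>0}$ is a $p$-adic unit. To see this, write $\left(\begin{smallmatrix}m&0\\0&1\end{smallmatrix}\right)\gamma$ as an element of $\SL_2(\Z)$ times an upper triangular matrix.

\begin{lem}\label{lem_mock}
Let $\varphi$ be integer-valued, supported on $\OO_K$ and periodic under $n\OO_K$. There is a function $Z(\varphi)$, independent of $p$, such that $Z(\varphi)-\RR(\varphi)$ is holomorphic and with the following property. If $nDr$ has numerator and denominator prime to $p$ and $p\nmid nD$, then $Z(\varphi)$ and all the $\widehat\theta_\lambda(\varphi)$ are integral.
\end{lem}

\begin{proof}
For $\widehat\theta_\lambda(\varphi)$, this follows from Theorem \ref{thm_Zw}. To construct $Z(\varphi)$, we may assume that $\varphi$ is the characteristic function of the set of $n(\xi+\kappa\sqrt D)$ with $\xi\in b+\Z$ and $\kappa\in a+\Z$, where $a,b\in\frac1{2n}\Z$. Then $\RR(\varphi)=\vartheta(z)\rho(2rn^2Dz)$, where
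$$\vartheta(z)=\sum_{\xi\in b+\Z}q^{rn^2\xi^2},\qquad\rho(z)=\frac12\sum_{\kappa\in a+\Z}\sgn(\kappa)\erfc\big(\sqrt{2\pi y}\,|\kappa|\big)q^{-\kappa^2/2}.$$
The factor $\vartheta$ is a unary theta series of weight $\frac12$. To complete $\rho$, we use the Lerch sum
$$\mu(v,w;z)=\frac{ie(\frac{v+w}2)\,q^{-1/8}}{\prod_{j\geq1}(1-q^j)(1-e(w)q^{j-1})(1-e(-w)q^j)}\sum_{j\in\Z}\frac{(-1)^je(jw)q^{j(j+1)/2}}{1-e(v)q^j}.$$
For $\mathbf v,\mathbf w\in\Q^2\setminus\Z^2$, write $(s,t)=\mathbf v-\mathbf w$ and put
\begin{multline*}
\widehat\mu_{\mathbf v,\mathbf w}(z)=q^{-s^2/2}\mu(v_1z+v_2,w_1z+w_2;z)\\
+\frac i2\sum_{j\in\frac12+\Z}\Big(\sgn j-\operatorname{erf}\big(\sqrt{2\pi y}\,(j+s)\big)\Big)(-1)^{j-\frac12}e(-jt)\,q^{-(j+s)^2/2},
\end{multline*}
where $\operatorname{erf}=1-\erfc$. By \cite[Theorem 1.11]{Zw}, $\widehat\mu_{\mathbf v,\mathbf w}|\gamma$ in weight $\frac12$ is a root of unity times $\widehat\mu_{\mathbf v\gamma,\mathbf w\gamma}$. By the same theorem, $\widehat\mu_{\mathbf v,\mathbf w}$ is modular, with the multiplier of $\eta(z)^{-3}$, on a congruence subgroup whose level involves only $2$ and the denominators of $\mathbf v$ and $\mathbf w$.

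Take $\mathbf v=(a-\frac12,\frac34)$ and $\mathbf w=(0,\frac14)$. The second line of the definition is then $\rho$ plus a finite sum of powers of $q$. So
$$Z(\varphi)=\vartheta(z)\,\widehat\mu_{\mathbf v,\mathbf w}(2rn^2Dz)$$
differs from $\RR(\varphi)$ by a holomorphic function. It has weight one and level prime to $p$. The holomorphic part of $\widehat\mu_{\mathbf v\gamma,\mathbf w\gamma}$ is its first line, plus finitely many terms whose coefficients are integral away from $2$. The denominators in the first line have the form $1-\zeta q^c$, with $\zeta^{4n}=1$ and $(\zeta,c)\neq(1,0)$. Since $p\nmid4n$, their inverses have $\fp$-integral expansions. The expansions of $\vartheta$ at the cusps are $\fp$-integral too, and the rescaling of $z$ is handled as above. Hence $Z(\varphi)$ is integral.
\end{proof}

Sharper bounds on the denominators of mock theta functions can be found in \cite{LS}.

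\section{Proof of the main theorem}\label{sec_proof}

\subsection{First reductions}\label{sec_reductions}

Let $\fN$ be a prime of $\Qb$ above $N$ and $\sigma\in G_\Q$ an arithmetic Frobenius element at $\fN$. Write $\log_\fN x=\log(x\bmod\fN)$. Choose a basis of $\rho_g$ in which $G_K$ acts by $\operatorname{diag}(\psi_1,\psi_1')$. By the definitions in \cite[\S1.2]{DHRV}, an element of $U_g\otimes_R\Qb$ is a linear map
$$u:M_2(\Qb)\to\overline{\Z}^\times\otimes\Qb$$
which kills the scalars and is equivariant for $G_\Q$. Here $G_\Q$ acts on the left by conjugation through $\rho_g$, and on the right through the unit group $\overline\Z^\times$, which we write additively. Moreover $\log(\red_N(u))=\log_\fN u(\rho_g(\sigma))$. For fixed $u$, this makes sense in $k$ once $p$ is large.

It is enough to find $u\in U_g\otimes_R\Qb$ such that
\begin{equation}\label{eq_goal}
\langle G,\Sh\rangle=\log_\fN u(\rho_g(\sigma))\quad\text{in }k
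\end{equation}
for all $p$ beyond a bound depending only on $g$, and all $N$ and $\fp$. Indeed, write $u=\sum c_iu_i$ with $u_i\in U_g$ and $c_i$ in a finite extension $L$ of $L_g$. A large $p$ is unramified in $L$, so \eqref{eq_goal} holds in $\OO_L/p\OO_L$. Taking the trace to $L_g$ and clearing denominators gives Conjecture \ref{conj} for large $p$. Finally, multiply $m_g$ and $u_g$ by the product of the remaining primes $p$. From now on $p$, and hence $N>p$, is large in terms of $g$.

Fix integral ideals $\fa$, prime to $d$, which represent the narrow ray classes modulo $\ff$. Let $\varphi_\fa$ be the characteristic function of $\{x\in\fa:x\equiv1\bmod\ff\}$ on the quadratic space $(K,\Nm/\Nm\fa)$. If $K$ is real, let $\varepsilon>1$ generate the totally positive units congruent to $1$ modulo $\ff$, and put $\theta(\varphi_\fa)=\theta_\varepsilon(\varphi_\fa)=\widehat\theta_\varepsilon(\varphi_\fa)$. Writing ideals in the form $x\fa^{-1}$, we get
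\begin{equation}\label{eq_g}
g=\frac1w\sum_\fa\psi_1(\fa)^{-1}\theta(\varphi_\fa).
\end{equation}
If $K$ is imaginary, $w$ is the number of units congruent to $1$ modulo $\ff$. If $K$ is real, then $w=2$: the character $\psi_1$ has mixed signature, so the totally positive and the totally negative $x$ contribute equally.

Put $\Av=\prod_{\ell\mid d}\Av_\ell$. The group $\SL_2(\widehat\Z)$ acts on modular forms of all congruence levels, and
$$G=[\SL_2(\Z):\Gamma_0(d)]\cdot\Av\big(g(z)g^*(Nz)\big).$$
The following lemma is deduced in \cite[\S1.3]{DHRV} from the triple product formula.

\begin{lem}\label{lem_vanish}
If $K$ is imaginary and $N$ splits, or if $K$ is real and $N$ is inert, then $G=0$.
\end{lem}

\begin{proof}
By \eqref{eq_g}, $g(z)g^*(Nz)$ is a combination of theta series of the quadratic forms
$$\Nm x_1/\Nm\fa+N\Nm x_2/\Nm\fb$$
on $K^2$. Let $\chi_D$ be the Dirichlet character of $K$. The hypothesis says that $\chi_D(-N)=-1$. The product of the Hilbert symbols $(D,-N\Nm(\fa\fb))_\ell$ over $\ell\mid D$ is $\chi_D(-N\Nm(\fa\fb))=-1$. So each of these forms is anisotropic at some $\ell\mid D$, and Lemma \ref{lem_inv}(i) applies.
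\end{proof}

\subsection{The imaginary quadratic case}\label{sec_imag}

Let $K\subset\C$ be imaginary, and let $c$ be complex conjugation. Assume until the last paragraph that $N$ is inert.

For a finite id\`ele $t\in\widehat K^\times$, let $|t|\in\Q_{>0}$ be the norm of the ideal $t\OO_K$, and put $n(t)=\Nm(t)/|t|\in\widehat\Z^\times$. Let $[t]$ be the arithmetic Artin symbol of $t$, so that $\psi_1([t])=\psi_1(t)$. All integrals below are over the profinite group $\widehat K^\times/K^\times$, with total mass one. They are averages over finite quotients which depend only on $g$. We represent id\`ele classes by id\`eles which are units at $N$.

\subsubsection*{Reduction of CM curves}
For a lattice $\Lambda\subset K$ which agrees with $\OO_K$ at $N$, let $E_\Lambda$ be the elliptic curve $\C/\Lambda$ over $\Qb$, and let $\overline E_\Lambda\in S$ be its reduction modulo $\fN$. The rational Tate module of $E_\Lambda$ is $\widehat K$. The main theorem of complex multiplication \cite[Theorem 5.4]{Shimura} says that an element of $G_K$ inducing $[t]^{-1}$ sends $E_\Lambda$ to $E_{t\Lambda}$ and acts on Tate modules as multiplication by $t$.

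We have $\End_\Q(K)=K\oplus Kc$, with $\det(x_1+x_2c)=\Nm x_1-\Nm x_2$. At primes not dividing $D$, the lattices $\End_\Z(\OO_K)$ and $\OO_K\oplus\OO_Kc$ agree.

Write $\sigma=\tau c$, where $\tau\in G_K$ induces $[s]^{-1}$. The action of $\sigma$ on points reduces to the Frobenius isogeny $\overline E_{\OO_K}\to\overline E_{s\OO_K}$. Compose it with the quasi-isogeny $\overline E_{s\OO_K}\to\overline E_{\OO_K}$ induced by the identity of $\C$. We obtain an element $j\in\End(\overline E_{\OO_K})\otimes\Q$ of degree $N|s|$, which acts as $sc$ on the Tate module away from $N$. Taking determinants gives
\begin{equation}\label{eq_s}
n(s)=-N\quad\text{away from }N.
\end{equation}
So $\End(\overline E_{\OO_K})\otimes\Q=K\oplus Kj$, and $x_1+x_2j$ has degree $\Nm x_1+N|s|\Nm x_2$.

A quasi-isogeny of supersingular curves is an isogeny if and only if it is integral on the Tate modules away from $N$ and its degree is integral at $N$. As $N$ is inert, the second condition means that $x_1$ and $x_2$ are integral at $N$. Therefore
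$$\Hom(\overline E_\Lambda,\overline E_{\Lambda'})=\{x_1+x_2j:(x_1+x_2sc)\widehat\Lambda\subset\widehat\Lambda'\}.$$
For a Schwartz function $\Phi$ on $\End_\Q(K)$, put
$$\Theta(\Phi;t_1,t_2)=\sum_{x_1,x_2\in K}\Phi(t_1x_1+st_2x_2c)\,q^{|t_1|\Nm x_1+N|st_2|\Nm x_2}.$$
We have shown that, for $\Lambda$ and $\Lambda'$ of the same covolume and for id\`eles $a$ and $b$,
\begin{equation}\label{eq_Hom}
\theta(\overline E_{a\Lambda},\overline E_{b\Lambda'})=\Theta(1_{\Hom(\Lambda,\Lambda')};a/b,\bar a/b).
\end{equation}

\subsubsection*{The trace}
Let $\varphi=\bigotimes_v\varphi_v$ be the following function on $\widehat K$. For $v\nmid\ff$, $\varphi_v=1_{\OO_v}$. For $v\mid\ff$, $\varphi_v$ is $\psi_{1,v}^{-1}$ on $\OO_v^\times$ and zero elsewhere. Then $\psi_1(t)\varphi(t)$ equals $\psi_1(t\OO_K)$ if $t\OO_K$ is integral and prime to $\ff$, and is zero otherwise. So $g$ is a rational multiple of $\int\psi_1(t)\sum_{x\in K}\varphi(tx)q^{|t|\Nm x}\,dt$. With $\Phi(X_1+X_2c)=\varphi(X_1)\overline{\varphi(X_2)}$, we get
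$$G=C_1\psi_1(\tau)\iint\psi_1(t_1/t_2)\Av\Theta(\Phi;t_1,t_2)\,dt_1\,dt_2,$$
where $C_1\in\Q$ depends only on $g$. The integrand depends only on the ideal classes of $t_1$ and $t_2$.

Use the coordinates $X_1=t_1x_1$ and $X_2=st_2x_2$ at the primes dividing $d$. By \eqref{eq_s}, the quadratic form of $\Theta(\Phi;t_1,t_2)$ becomes
$$\Nm X_1/n(t_1)-\Nm X_2/n(t_2).$$
If $t_1/t_2$ is not in the principal genus, then $n(t_1/t_2)$ is not a local norm at some $\ell\mid D$, and the integrand vanishes by Lemma \ref{lem_inv}(i). By the principal genus theorem, the remaining pairs of ideal classes form the image of the homomorphism $(a,b)\mapsto(a/b,\bar a/b)$. For these pairs, $\psi_1(t_1/t_2)=\psi(a)$ and the quadratic form is $n(b/a)\det$. By Lemma \ref{lem_inv}(ii), $\Av$ replaces $\Phi$ by a finite combination of functions $1_{\Hom(\Lambda_i,\Lambda_i')}$, where $\Lambda_i$ and $\Lambda_i'$ have the same covolume and agree with $\OO_K$ away from $d$. \emph{This combination does not depend on $a$, $b$ or $N$.} By \eqref{eq_Hom},
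$$G=\psi_1(\tau)\sum_ic_i\iint\psi(a)\,\theta(\overline E_{a\Lambda_i},\overline E_{b\Lambda_i'})\,da\,db,$$
where the $c_i\in\Qb$ depend only on $g$. Since $\int\psi(a)\,da=0$, Proposition \ref{prop_ss} gives
\begin{equation}\label{eq_delta}
\langle G,\Sh\rangle=-\frac{\psi_1(\tau)}6\sum_ic_i\int\psi(a)\,\delta(\overline E_{a\Lambda_i})\,da.
\end{equation}

\subsubsection*{The unit}
Fix a split prime $\fq$ of $K$, prime to $d$, with $\psi(\fq)\neq1$. Let $\Lambda$ be one of the lattices $a\Lambda_i$, let $\fq^{-1}\Lambda$ be its enlargement at $\fq$, and put
$$\nu_\Lambda=\nu(E_\Lambda\to E_{\fq^{-1}\Lambda})=(\Nm\fq)^{-6}\,\Delta(\fq^{-1}\Lambda)/\Delta(\Lambda).$$
By \cite[Chapter 12, \S\S1--2]{Lang}, $\nu_\Lambda$ lies in the ring class field of $\Lambda$, satisfies $[t]^{-1}\nu_\Lambda=\nu_{t\Lambda}$, and generates the ideal $(\fq/\bar\fq)^6$. Put
$$\epsilon=\frac1{6(1-\psi(\fq))}\sum_ic_i\int\nu_{a\Lambda_i}\otimes\psi(a)\,da.$$
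This element depends only on $g$, and $G_K$ acts on it by $\psi$. All its valuations vanish because $\int\psi(a)\,da=0$, so it lies in $\overline\Z^\times\otimes\Qb$. We have $\log_\fN\nu_\Lambda=\delta(\overline E_{\fq^{-1}\Lambda})-\delta(\overline E_\Lambda)$, so \eqref{eq_delta} becomes
$$\langle G,\Sh\rangle=\psi_1(\tau)\log_\fN\epsilon.$$

We pass from $\epsilon$ to $u$ in the same way as \cite{DHRV} and \cite{Lec}. Scale the basis so that $\rho_g(c)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The map
$$u\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}=\tfrac12\big(x_{12}\,\epsilon+x_{21}\,c(\epsilon)\big)$$
is equivariant for $G_K$ and for $c$, so it lies in $U_g\otimes_R\Qb$. We have
$$\rho_g(\sigma)=\begin{pmatrix}0&\psi_1(\tau)\\\psi_1'(\tau)&0\end{pmatrix},\qquad\sigma(\epsilon)=\psi(\tau)^{-1}c(\epsilon).$$
Hence $u(\rho_g(\sigma))=\frac12\psi_1(\tau)(\epsilon+\sigma(\epsilon))$. Since $\log_\fN\sigma(\epsilon)=N\log_\fN\epsilon=\log_\fN\epsilon$, we obtain \eqref{eq_goal}.

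If $N$ splits, then $\rho_g(\sigma)$ is diagonal, and both sides of \eqref{eq_goal} vanish by Lemma \ref{lem_vanish}. This settles the imaginary case. \qed

\subsection{The real quadratic case}\label{sec_real}

Let $K$ be real. With the functions of Lemma \ref{lem_mock}, put
$$Z=\frac12\sum_\fa\psi_1(\fa)^{-1}Z(\varphi_\fa).$$
Fix a multiple $M$ of $d^3$ such that $\Gamma(M)$ fixes all the $\varphi_\fa$ and $Z(\varphi_\fa)$. For a cusp form $h$ and an integral function $W$, both of weight one on a congruence subgroup $\Gamma'\subset\Gamma(M)$, put
$$\{h,W\}_{\Gamma'}=\sum_{\gamma\in\Gamma'\backslash\SL_2(\Z)}a_0\big(h|\gamma\cdot(W|\gamma)^+\big).$$
This is twice the sum of the residues of the formal differentials $hW^+dq/q$ at the cusps of $\Gamma'$. The algebraic number
$$C=\{g^*,Z\}_{\Gamma(M)}$$
depends only on $g$.

Assume until the last paragraph that $N$ splits. We also write $\fN$ for the prime of $K$ below $\fN$. Put $\alpha=\psi_1(\fN)$ and $\beta=\psi_1'(\fN)$, so that $\rho_g(\sigma)=\operatorname{diag}(\alpha,\beta)$. Let $\Gamma=\Gamma_0(N)\cap\Gamma(M)$.

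\subsubsection*{The deformation}
Lift the values of $\log$ to $\{0,\dots,p-1\}$. For $x\in\OO_K\setminus\fN$, put
$$\varphi_\fa^0(x)=\varphi_\fa(x),\qquad\varphi_\fa^1(x)=\varphi_\fa(x)\log_\fN x,$$
and extend both functions by zero. Removing from \eqref{eq_g} the ideals divisible by $\fN$ gives
\begin{equation}\label{eq_stab}
\frac12\sum_\fa\psi_1(\fa)^{-1}\theta_\varepsilon(\varphi_\fa^0)=g(z)-\alpha g(Nz).
\end{equation}
The additivity of $\log$ has two consequences. First, apply \eqref{eq_Gamma0} to the lattice $d\fN\fa$, whose level $Nd^2|D|$ divides $NM$. It shows that $\gamma\in\Gamma$ acts on the functions on $\fa/d\fN\fa$ by the substitution $x\mapsto d_\gamma x$. Hence
\begin{equation}\label{eq_phi1}
\varphi^1_\fa|\gamma\equiv\varphi_\fa^1+\log(d_\gamma)\varphi_\fa^0\qquad(\gamma\in\Gamma).
\end{equation}
Second, $\varepsilon^*\varphi_\fa^1-\varphi_\fa^1=\log_\fN(\varepsilon)\varphi_\fa^0+p\varphi_\fa^2$ for some integer-valued function $\varphi_\fa^2$. Hence
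\begin{equation}\label{eq_defect}
\widehat\theta_\varepsilon(\varphi_\fa^1)=\theta_\varepsilon(\varphi_\fa^1)+\log_\fN(\varepsilon)\,\RR(\varphi_\fa^0)+p\,\RR(\varphi_\fa^2).
\end{equation}

We now cancel the two non-holomorphic terms. Let $\fb$ be the chosen representative of the class of $\fN\fa$. Thus $\fb=\lambda\fN\fa$, with $\lambda$ totally positive and congruent to $1$ modulo $\ff$. Then $(\varphi_\fa-\varphi_\fa^0)(x)=\varphi_\fb(\lambda x)$, and comparing the quadratic forms gives $\RR(\varphi_\fa-\varphi_\fa^0)(z)=\RR(\lambda^*\varphi_\fb)(Nz)$. So the function
$$Z_\fa^0(z)=Z(\varphi_\fa)(z)-Z(\varphi_\fb)(Nz)-\widehat\theta_\lambda(\varphi_\fb)(Nz)$$
differs from $\RR(\varphi_\fa^0)$ by a holomorphic function. It is integral and invariant under $\Gamma$. Put
$$F=\frac12\sum_\fa\psi_1(\fa)^{-1}\Big(\widehat\theta_\varepsilon(\varphi_\fa^1)-\log_\fN(\varepsilon)\,Z_\fa^0-p\,Z(\varphi_\fa^2)\Big).$$
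By \eqref{eq_defect}, $F$ is holomorphic on the upper half-plane. It is integral by Lemma \ref{lem_mock}, applied with $n=Nd\Nm\fa$. So $F$ is an integral weakly holomorphic form, and its expansions can be computed by taking holomorphic parts term by term. The terms $pZ(\varphi_\fa^2)$ contribute nothing modulo $\fp$. Theorem \ref{thm_Zw}, \eqref{eq_stab} and \eqref{eq_phi1} give
$$F|\gamma\equiv F+\log(d_\gamma)\big(g(z)-\alpha g(Nz)\big)\qquad(\gamma\in\Gamma).$$

\subsubsection*{The residues}
Apply Lemma \ref{lem_res} to $f=(g(z)-\alpha g(Nz))\,g^*(Nz)$ and $F(z)g^*(Nz)$. The trace of $(gg^*)(Nz)$ to $\Gamma_0(N)$ is zero, since it comes from the trace of $gg^*$ to $S_2(\SL_2(\Z))=0$. So the trace of $f$ is $m\,G$, where $m=[\Gamma_0(d):\Gamma(M)]$.

The terms $\widehat\theta$ in $F$ give no residue, because their holomorphic parts have no poles and $g^*$ is cuspidal. Also $\psi_1(\fa)^{-1}=\alpha\,\psi_1(\fb)^{-1}$, and $\fa\mapsto\fb$ permutes the representatives. Therefore
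$$m\,\langle G,\Sh\rangle=-\log_\fN(\varepsilon)\,\big\{g^*(Nz),\,Z(z)-\alpha Z(Nz)\big\}_\Gamma.$$
The trace of $g^*(Nz)$ from $\Gamma$ to $\Gamma(M)$ is $\langle N\rangle^{-1}T_Ng^*=(\alpha+\beta)g^*$, so
$$\{g^*(Nz),Z(z)\}_\Gamma=(\alpha+\beta)\,C.$$
The map $z\mapsto Nz$ has degree $N+1$ from the modular curve of $\Gamma$ to that of $\Gamma(M)$, and it multiplies $dq/q$ by $N$. So
$$\{g^*(Nz),Z(Nz)\}_\Gamma=\frac{N+1}N\,C\equiv2C.$$
We conclude that
$$m\,\langle G,\Sh\rangle=C\,(\alpha-\beta)\log_\fN\varepsilon.$$
This is \eqref{eq_goal} for the map
$$u\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}=\varepsilon\otimes\frac Cm\,(x_{11}-x_{22}),$$
which depends only on $g$ and is equivariant because $\varepsilon'=\varepsilon^{-1}$.

If $N$ is inert, then $\rho_g(\sigma)$ is antidiagonal, and both sides of \eqref{eq_goal} vanish by Lemma \ref{lem_vanish}. This completes the proof of Theorem \ref{main_thm}. \qed

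\end{document}
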